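# Strong Duality for Wasserstein Distributionally Robust Optimization with an Arbitrary Concave Objective

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong duality theorem of Wasserstein distributionally robust optimization evaluates a worst-case expectation, which is linear in the distribution. We extend it to every concave functional of the distribution. Our contributions are three-fold. (i) For every order $0<p<\infty$ and every separable metric space, there is no duality gap and the dual optimum is attained. No compactness, completeness, semicontinuity, growth or moment condition is needed. (ii) We determine exactly which finite transport costs have this property. (iii) For every finite Borel cost on a Polish space, duality still holds for a class of objectives that includes all expectations and all law-invariant monetary risk measures that are concave in the distribution. Counterexamples show that the general theorem fails for $p=\infty$ and for costs that take the value $+\infty$.

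## 1. Introduction

A decision maker who does not fully trust a nominal distribution $\nu$ can judge each decision by its worst performance over the distributions near $\nu$. Suppose that nearness is measured by the Wasserstein distance $W_p$, and performance by the expectation of a loss $\Psi$. Gao and Kleywegt [10, Theorem 1] proved that on a Polish space $(\Xi,d)$, for $p\ge1$, $\theta>0$ and $\Psi\in L^1(\nu)$,

$$
\sup_{W_p(\mu,\nu)\le\theta}\mathbb E_\mu[\Psi]=\min_{\lambda\ge0}\Big\{\lambda\theta^p+\int\sup_{\xi\in\Xi}\big[\Psi(\xi)-\lambda d^p(\xi,\zeta)\big]\,\nu(d\zeta)\Big\}.\tag{1}
$$

In this paper we replace the expectation by an arbitrary functional $F(\mu)$ that is concave under mixing.

### 1.1. Motivation: Objectives That Are Not Expectations

Variance, entropy and spectral risk measures are concave in the distribution. So is the optimal value $\inf_x\mathbb E_\mu[\Psi(x,\xi)]$ of any stochastic program. Convex side information about $\mu$ also fits, by setting $F=-\infty$ where it is violated.

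The usual approach writes $F$ as an infimum of expectations, applies a minimax theorem, and then uses (1). This requires compactness of the ball or of the parameter set, and both can fail. Wasserstein balls over an infinite-dimensional normed space are not weakly compact, and the parameter of a general spectral risk measure is a function. Moreover, a concave functional need not be an infimum of expectations at all.

### 1.2. Related Work

For empirical $\nu$, formula (1) is due to Mohajerin Esfahani and Kuhn [13] and Zhao and Guan [19]. General $\nu$ was treated in [10] and by Blanchet and Murthy [4]. The most general result for expectations is that of Zhang, Yang and Gao [18]. They allow measurable costs with values in $[0,\infty]$ and show that duality is equivalent to an interchangeability principle. They verify this principle for $d^p$ when $\nu$ is tight.

Risk measures represented as infima of expectations are treated in [1, 8, 11, 18], and distortion riskmetrics in [12]. Sheriff and Mohajerin Esfahani [16] give algorithms for smooth concave objectives. Fenchel duality between a transport cost and a convex functional is known under compactness and semicontinuity assumptions [5, 15]. For $p=1$ and finite first moments, it follows from convex analysis in the Kantorovich–Rubinstein norm; see, e.g., [17]. We know of no earlier result for arbitrary concave objectives with general $p$ and $\nu$.

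Our proof borrows several ideas. Beiglböck and Schachermayer [3] proved dual attainment for two *fixed* marginals and any finite Borel cost. From them we take the pairing $J$ for non-integrable potentials, and the use of almost everywhere convergent convex combinations. Completing a partial transport plan is a theme of [2]. Chen and Roth [7] repair nearly feasible couplings by mixing with reference couplings. The new step here is a repair estimate that is uniform over the whole domain of $F$ (Lemma 4). It yields a single pair of potentials for all distributions at once.

### 1.3. Main Contributions

- *Arbitrary concave objectives.* Let $\Xi$ be a separable metric space, $0<p<\infty$, $\theta>0$, and let $F$ be concave with $F(\nu)>-\infty$. If $\nu$ has a finite $p$-th moment, we prove

$$
\sup_{W_p(\mu,\nu)\le\theta}F(\mu)=\min_{\lambda\ge0,\ f}\Big\{\lambda\theta^p+\int\sup_{\xi\in\Xi}\big[f(\xi)-\lambda d^p(\xi,\zeta)\big]\nu(d\zeta)+F^\sharp(f)\Big\},\tag{2}
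$$

  where $F^\sharp(f)=\sup_\mu\{F(\mu)-\mathbb E_\mu[f]\}$ does not involve the ball. Theorem 1 gives the form that holds without moments. Formula (1) is a special case (Corollary 2).

- *The exact class of costs.* On any measurable space, a finite cost that vanishes on the diagonal has strong duality for all concave objectives if and only if it is $\nu$-separable (Definition 2, Theorems 1 and 2). The interchangeability principle is not sufficient.

- *Risk measures with general costs.* On Polish spaces, separability of the cost can be replaced by a mild condition on $F$. This gives a dual for concave law-invariant monetary risk measures of any Borel loss, which is explicit for spectral risk measures (Section 4.1).

We treat only finite costs. Our results therefore do not contain those of [18] for expectations with infinite costs or with non-separable costs on general spaces.

Section 2 fixes notation and Section 3 proves the duality results. Section 4 gives applications, Section 5 examines the hypotheses, and Section 6 concludes. Auxiliary proofs are in the Appendix.

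## 2. Notation and Preliminaries

Let $(\Xi,\mathscr B)$ be a measurable space, $(Z,\mathscr A,\nu)$ a probability space, and $c:\Xi\times Z\to[0,\infty)$ a product-measurable cost. Let $\Gamma$ be the set of probability measures $\gamma$ on $\Xi\times Z$ with second marginal $\nu$ and $\int c\,d\gamma<\infty$. Write $\mu_\gamma$ for the first marginal, and set

$$
\mathcal G=\{\mu_\gamma:\gamma\in\Gamma\},\qquad T(\mu)=\inf\Big\{\int c\,d\gamma:\gamma\in\Gamma,\ \mu_\gamma=\mu\Big\}.
$$

Both $\mathcal G$ and $T$ are convex. When we write $Z\subset\Xi$, we mean a measurable subset with the induced $\sigma$-algebra, and we also regard $\nu$ as a measure on $\Xi$.

In the *Wasserstein setting*, $(\Xi,d)$ is any metric space, $\nu$ is a Borel probability measure carried by a closed separable set $Z\subset\Xi$, and $c=d^p$ with $0<p<\infty$. Then $T=W_p^p(\cdot,\nu)$. If $\nu$ has a finite $p$-th moment, $\mathcal G$ is the set of all distributions with a finite $p$-th moment.

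A functional $F:\mathcal G\to[-\infty,\infty]$ is *concave* if $\{(\mu,t)\in\mathcal G\times\mathbb R:t\le F(\mu)\}$ is convex. Its domain is $\operatorname{dom}F=\{F>-\infty\}$. An integral whose negative part diverges is taken to be $-\infty$.

**Definition 1 (Potentials).** Let $\lambda\ge0$. A pair of measurable functions $f:\Xi\to[-\infty,\infty)$ and $\varphi:Z\to\mathbb R$ is *$\lambda$-admissible* if, for $\nu$-almost every $\zeta$,

$$
f(\xi)-\varphi(\zeta)\le\lambda c(\xi,\zeta)\qquad\text{for all }\xi\in\Xi .
$$

For such a pair and $\gamma\in\Gamma$, put $J_{f,\varphi}(\mu_\gamma)=\int[f(\xi)-\varphi(\zeta)]\,d\gamma\in[-\infty,\infty)$.

**Lemma 1 (cf. [3, Lemma 1.1]).** *The value $J_{f,\varphi}(\mu)$ does not depend on the choice of $\gamma$. The map $J_{f,\varphi}$ is affine on $\mathcal G$, and $J_{f,\varphi}\le\lambda T$.*

If $\varphi\in L^1(\nu)$, then simply $J_{f,\varphi}(\mu)=\mathbb E_\mu[f]-\mathbb E_\nu[\varphi]$.

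**Definition 2 (Separable cost).** The cost $c$ is *$\nu$-separable* if every nonempty $Y\in\mathscr B$ contains a countable set $D$ such that

$$
\inf_{\xi\in Y}c(\xi,\zeta)=\inf_{\xi\in D}c(\xi,\zeta)\qquad\text{for $\nu$-almost every }\zeta .
$$

The name is borrowed from Doob's separability of stochastic processes.

**Lemma 2.** *The cost is $\nu$-separable if $\Xi$ is countable. It is also $\nu$-separable if $Z$ is a second countable space and each $c(\xi,\cdot)$ is upper semicontinuous. In particular, it is $\nu$-separable in the Wasserstein setting.*

**Definition 3 (Cellwise approximable objective).** $F$ is *cellwise approximable* if there are measurable maps $\pi_n:\Xi\to\mathbb Z$ and concave functionals $F_n\le F$ such that $F_n(\mu)$ depends only on $\pi_{n\#}\mu$, and $F_n\to F$ pointwise on $\mathcal G$.

**Lemma 3.** *The following objectives are cellwise approximable.*

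1. *$F(\mu)=R(\Psi_\#\mu)$, where $\Psi:\Xi\to\mathbb R$ is measurable and $R$ is a concave functional of laws on $\mathbb R$ that is monotone for first-order stochastic dominance and cash-additive. The $\pi_n$ can be chosen as functions of $\Psi$. Expectations are a special case.*
2. *Any weakly lower semicontinuous concave functional on the probability measures of a Polish space.*

We use two published facts.

- **(Convex combinations [9, Lemma A1.1].)** For measurable $g_k:Z\to[0,\infty)$, there are $\bar g_n\in\operatorname{conv}(g_n,g_{n+1},\dots)$ that converge $\nu$-a.e. to a $[0,\infty]$-valued function.
- **(Projection and selection [6, Theorems III.22 and III.23].)** If $\Xi$ is Polish and $\nu$ is complete, the projection onto $Z$ of any set in $\mathscr B\otimes\mathscr A$ is measurable, and the set has a measurable selection on its projection.

## 3. Reformulation via Duality

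Let $F$ be concave and let $\rho$ be a transport budget, with $\rho=\theta^p$ in the Wasserstein setting. The primal problem is

$$
v_P=\sup\{F(\mu):\mu\in\mathcal G,\ T(\mu)\le\rho\}.\tag{Primal}
$$

With $K(f,\varphi)=\sup_{\mu\in\operatorname{dom}F}[F(\mu)-J_{f,\varphi}(\mu)]$, the dual problem is

$$
v_D=\inf\{\lambda\rho+K(f,\varphi):\lambda\ge0,\ (f,\varphi)\ \lambda\text{-admissible}\}.\tag{Dual}
$$

We assume that

$$
T(\mu)<\rho\quad\text{for some }\mu\in\operatorname{dom}F.\tag{S}
$$

In the Wasserstein setting, (S) holds whenever $\theta>0$ and $F(\nu)>-\infty$.

### 3.1. General Nominal Distribution

The bound $J_{f,\varphi}\le\lambda T$ gives the following at once.

**Proposition 1 (Weak duality).** $v_P\le v_D$.

For the converse we construct potentials on large subsets of $\Xi\times Z$ and then pass to a limit. Given $\gamma_0\in\Gamma$ with first marginal $\mu_0$, define

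$$
a(\xi)=\min\{k\in\mathbb N:\nu\{c(\xi,\cdot)>k\}\le\tfrac14\},\qquad b(\zeta)=\min\{k\in\mathbb N:\mu_0\{c(\cdot,\zeta)>k\}\le\tfrac14\},\tag{3}
$$

where $\mathbb N=\{1,2,\dots\}$. These functions are measurable by Tonelli's theorem, and finite because $c$ is finite. The *slack* of a $1$-admissible pair $(f_k,\varphi_k)$ is $r_k(\xi,\zeta)=c(\xi,\zeta)-f_k(\xi)+\varphi_k(\zeta)$. It is nonnegative $\gamma$-a.e. for every $\gamma\in\Gamma$.

**Lemma 4 (Potentials on rectangles).** *Let $c$ be $\nu$-separable, and let $F$ be concave with $F\le T$ and $\operatorname{dom}F\neq\varnothing$. Then there are measurable sets $E_k\uparrow\Xi\times Z$ and $1$-admissible pairs $(f_k,\varphi_k)$ such that*

$$
\int_{E_k}r_k\,d\gamma\le\int c\,d\gamma-F(\mu_\gamma)\qquad\text{for all }\gamma\in\Gamma\text{ with }\mu_\gamma\in\operatorname{dom}F .\tag{4}
$$

*Proof.* Fix $\gamma_0\in\Gamma$ with $\mu_0\in\operatorname{dom}F$, and let $\Delta=\int c\,d\gamma_0-F(\mu_0)\ge0$. Put $E_k=\{a\le k\}\times\{b\le k\}$. Fix $k$ and write $E=E_k$.

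Call $(\gamma,\eta)$ a *rerouting* if

- $\gamma\in\Gamma$ and $\mu_\gamma\in\operatorname{dom}F$;
- $\eta$ is a measure on $\Xi\times Z$ with $\int c\,d\eta<\infty$ and the same first marginal $m$ as $\gamma|_E$;
- the second marginal of $\eta$ is absolutely continuous with respect to $\nu$.

Write the second marginals of $\gamma|_E$ and $\eta$ as $g\nu$ and $(g+h)\nu$. Then $h\in L^1(\nu)$ and $\int h\,d\nu=0$. Set

$$
w(\gamma,\eta)=F(\mu_\gamma)-\int_{E^c}c\,d\gamma-\int c\,d\eta .
$$

The reroutings form a convex set, on which $h$ is affine and $w$ is concave.

*Step 1: every rerouting satisfies*

$$
w(\gamma,\eta)\le(k+\Delta)\|h\|_1.\tag{5}
$$

Let $\alpha=\|h\|_1/2$. If $\alpha=0$, then $\gamma|_{E^c}+\eta$ couples $\mu_\gamma$ and $\nu$, and (5) follows from $F\le T$. Suppose $\alpha>0$.

Multiply $\eta$ by the function $\min\{g,g+h\}/(g+h)$ of $\zeta$, with $0/0=0$. This gives $\eta'\le\eta$ with second marginal $(g-h^-)\nu$. Let $m'$ be $m$ minus the first marginal of $\eta'$, and let $n'=h^-\nu\le g\nu$. Both $m'$ and $n'$ are nonnegative with mass $\alpha$, and $m'\otimes n'$ is carried by $E$.

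For $(\xi,\zeta)\in E$, the set

$$
G(\xi,\zeta)=\{(\xi',\zeta'):c(\xi,\zeta')\le k,\ c(\xi',\zeta)\le k\}
$$

has $\gamma_0$-measure at least $1/2$ by (3). Define a measure of mass $\alpha$ on quadruples by

$$
Q=\alpha^{-1}\,m'(d\xi)\,n'(d\zeta)\,\gamma_0\big(d\xi',d\zeta'\mid G(\xi,\zeta)\big).
$$

Its $\xi$-marginal is $m'$, its $\zeta$-marginal is $n'$, and its $(\xi',\zeta')$-marginal $\omega$ satisfies $\omega\le2\alpha\gamma_0$. Let $Q_1$ and $Q_2$ be its marginals in $(\xi,\zeta')$ and $(\xi',\zeta)$. Then

$$
\tilde\gamma=\gamma|_{E^c}+\eta'+Q_1+Q_2+(2\alpha\gamma_0-\omega)
$$

is a nonnegative measure with marginals $\mu_\gamma+2\alpha\mu_0$ and $(1+2\alpha)\nu$. Also $c\le k$ almost everywhere under $Q_1$ and $Q_2$. Apply concavity and $F\le T$ to $\tilde\gamma/(1+2\alpha)$. This gives

$$
F(\mu_\gamma)+2\alpha F(\mu_0)\le\int c\,d\tilde\gamma\le\int_{E^c}c\,d\gamma+\int c\,d\eta+2\alpha k+2\alpha\int c\,d\gamma_0,
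$$

which is (5).

*Step 2: separation.* In $L^1(\nu)\times\mathbb R$, consider the convex set of pairs $(h,t)$ with $t\le w(\gamma,\eta)$ for some rerouting with imbalance $h$. By (5), it is disjoint from the open convex cone $\{t>(k+\Delta)\|h\|_1\}$. The Hahn–Banach theorem gives a continuous linear functional that is positive on the cone and nonpositive on the set. The cone contains $(0,1)$, so we may normalize the coefficient of $t$ to be $1$. Hence there is a bounded measurable $\varphi_k$ with

$$
w(\gamma,\eta)\le\int\varphi_kh\,d\nu\qquad\text{for every rerouting.}\tag{6}
$$

*Step 3: the second potential.* Let $f_k(\xi)$ be the $\nu$-essential infimum of $\varphi_k+c(\xi,\cdot)$. This function is real-valued, and it is measurable by Tonelli's theorem. On $\{a\le k\}$ it satisfies $|f_k|\le\|\varphi_k\|_\infty+k$.

Given $\gamma$ and $\varepsilon>0$, let $H(\xi)=\{\zeta:\varphi_k(\zeta)+c(\xi,\zeta)<f_k(\xi)+\varepsilon\}$, which has positive measure. Take $\eta=m(d\xi)\,\nu(d\zeta\mid H(\xi))$. Then $(\gamma,\eta)$ is a rerouting, and (6) gives

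$$
F(\mu_\gamma)\le\int_{E^c}c\,d\gamma+\int(c+\varphi_k)\,d\eta-\int_E\varphi_k\,d\gamma\le\int_{E^c}c\,d\gamma+\int_E(f_k-\varphi_k)\,d\gamma+\varepsilon .
$$

Letting $\varepsilon\downarrow0$ proves (4).

*Step 4: admissibility.* For each fixed $\xi$, we have $f_k(\xi)-\varphi_k\le c(\xi,\cdot)$ almost everywhere. For each rational $u$ with $Y_u=\{f_k\ge u\}\ne\varnothing$, choose a countable $D_u\subset Y_u$ as in Definition 2. Outside a single null set of $\zeta$, and for all these $u$,

$$
u-\varphi_k(\zeta)\le\inf_{\xi\in D_u}c(\xi,\zeta)=\inf_{\xi\in Y_u}c(\xi,\zeta).
$$

For any $\xi$, letting $u\uparrow f_k(\xi)$ gives $f_k(\xi)-\varphi_k(\zeta)\le c(\xi,\zeta)$. ∎

The next lemma holds for every finite measurable cost.

**Lemma 5 (Limits of potentials).** *Let $E_k\uparrow\Xi\times Z$ be measurable, and let $(f_k,\varphi_k)$ be $1$-admissible. Suppose that $\limsup_k\int_{E_k}r_k\,d\gamma_0<\infty$ for some $\gamma_0\in\Gamma$. Then there is a $1$-admissible pair $(f,\varphi)$, with $f$ measurable with respect to $\sigma(f_1,f_2,\dots)$, such that*

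$$
\int c\,d\gamma-J_{f,\varphi}(\mu_\gamma)\le\limsup_k\int_{E_k}r_k\,d\gamma\qquad\text{for all }\gamma\in\Gamma .
$$

*Proof.* After discarding finitely many terms, we may assume that $\int_{E_k}r_k\,d\gamma_0\le M$ and $\gamma_0(E_k^c)\le1/16$ for all $k$. Let $N$ be a null set outside which all the admissibility inequalities hold. Add the same constant to $f_k$ and $\varphi_k$ so that $0$ is a $\nu$-median of $\varphi_k$. This leaves $r_k$ unchanged. Define $a,b$ by (3).

For each $\xi$, there is a $\zeta\notin N$ with $\varphi_k(\zeta)\le0$ and $c(\xi,\zeta)\le a(\xi)$, since these conditions have probabilities at least $1/2$ and $3/4$. Thus

$$
f_k\le a\quad\text{on }\Xi .
$$

Let $L=16M+1$. By Markov's inequality, the set $E_k\cap\{r_k\le L\}\cap\{\varphi_k\ge0\}$ has $\gamma_0$-measure at least $3/8$. On this set $f_k=c+\varphi_k-r_k\ge-L$, so $\mu_0\{f_k\ge-L\}\ge3/8$. Hence for each $\zeta$ there is a $\xi$ with $f_k(\xi)\ge-L$ and $c(\xi,\zeta)\le b(\zeta)$. Therefore

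$$
\varphi_k\ge-L-b\quad\text{on }Z\setminus N .
$$

Apply [9, Lemma A1.1] to $\varphi_k+L+b$. We obtain $\bar\varphi_n\in\operatorname{conv}(\varphi_n,\varphi_{n+1},\dots)$ converging almost everywhere to some $\varphi$ with values in $(-\infty,\infty]$. Form $\bar f_n$ and $\bar r_n$ with the same weights, and let $f=\limsup_n\bar f_n\le a$. For almost every $\zeta$ and all $\xi$,

$$
r:=c-f+\varphi=\liminf_n\bar r_n\ge0 .
$$

Since $E_j\subset E_k$ for $k\ge j$, Fatou's lemma gives $\int_{E_j}r\,d\gamma\le\limsup_k\int_{E_k}r_k\,d\gamma$ for every $j$ and every $\gamma\in\Gamma$. Let $j\to\infty$. The case $\gamma=\gamma_0$ shows that $\varphi<\infty$ almost everywhere. After changing $\varphi$ on a null set, the pair $(f,\varphi)$ has all the stated properties. ∎

We consider two alternative hypotheses.

- **(H1)** The cost $c$ is $\nu$-separable.
- **(H2)** The space $\Xi$ is Polish with its Borel $\sigma$-algebra, and $F$ is cellwise approximable.

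**Proposition 2 (Sandwich theorem).** *Assume (H1) or (H2). If $F$ is concave, $\operatorname{dom}F\ne\varnothing$ and $F\le T$, then there is a $1$-admissible pair with*

$$
F\le J_{f,\varphi}\le T\quad\text{on }\mathcal G .
$$

*Under (H2), $f$ can be chosen measurable with respect to $\sigma(\pi_1,\pi_2,\dots)$.*

*Proof.* Under (H1), combine Lemmas 4 and 5.

Assume (H2). We may suppose that $\nu$ is complete, since couplings extend uniquely to the completion and $\varphi$ can be changed on a null set. For $j\in\pi_n(\Xi)$ put

$$
c_n(j,\zeta)=\inf\{c(\xi,\zeta):\pi_n(\xi)=j\}.
$$

This is measurable by the projection theorem. Given $\varepsilon>0$, choose measurable maps $S_j:Z\to\pi_n^{-1}(j)$ with $c(S_j(\zeta),\zeta)<c_n(j,\zeta)+\varepsilon$.

A coupling on $\pi_n(\Xi)\times Z$ has the form $\sum_j\delta_j\otimes\nu_j$. It lifts to $\sum_j(S_j,\mathrm{id})_\#\nu_j$, with the same cell masses and an additional cost of at most $\varepsilon$. Conversely, projecting a coupling by $\pi_n$ does not increase its cost. So the distributions of finite $c_n$-cost are exactly the $\pi_{n\#}\mu$ with $\mu\in\mathcal G$. As a functional of these distributions, $F_n$ is concave. Because $F_n\le T$, it is bounded above by their $c_n$-transport cost.

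Fix $\mu_0\in\operatorname{dom}F$. For large $n$ we have $F_n(\mu_0)>-\infty$. Since $\pi_n(\Xi)$ is countable, case (H1) applies to $c_n$ and gives a pair $(u_n,\varphi_n)$. With $f_n=u_n\circ\pi_n$, the pair $(f_n,\varphi_n)$ is $1$-admissible for $c$, and

$$
\int r_n\,d\gamma\le\int c\,d\gamma-F_n(\mu_\gamma)\qquad\text{for all }\gamma\in\Gamma .
$$

Lemma 5 with $E_n=\Xi\times Z$ completes the proof. ∎

**Theorem 1 (Strong duality).** *Let $F$ be concave and satisfy (S). Assume (H1) or (H2). Then $v_P=v_D$, and the infimum in (Dual) is attained. Under (H2), an optimal $f$ can be chosen measurable with respect to $\sigma(\pi_1,\pi_2,\dots)$.*

*Proof.* If $v_P=\infty$, Proposition 1 suffices. Suppose $v_P<\infty$, and let $v(s)=\sup\{F(\mu):T(\mu)\le s\}$. This function is nondecreasing and concave. By (S), it is finite at a point to the left of $\rho$. Since $v(\rho)$ is also finite, $v$ never equals $+\infty$ and has a supergradient $\lambda\ge0$ at $\rho$. Therefore

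$$
F(\mu)-v_P+\lambda\rho\le\lambda T(\mu)\qquad\text{for all }\mu\in\mathcal G .
$$

If $\lambda=0$, take $f=\varphi=0$. If $\lambda>0$, apply Proposition 2 to $(F-v_P+\lambda\rho)/\lambda$ and multiply the resulting pair by $\lambda$. In both cases the pair is $\lambda$-admissible and $\lambda\rho+K(f,\varphi)\le v_P$. ∎

The next theorem shows that (H1) is exactly the condition needed when $F$ is unrestricted.

**Theorem 2 (Necessity of separability).** *Let $Z\subset\Xi$ and $c(\zeta,\zeta)=0$ for all $\zeta\in Z$. If $c$ is not $\nu$-separable, there are a concave $F:\mathcal G\to[0,1]$ and a budget $\rho>0$ with $v_P<v_D$. Hence strong duality holds for all concave $F$ and all $\rho$ satisfying (S) if and only if $c$ is $\nu$-separable.*

*Proof.* We first record a family of test distributions. For $\xi\in\Xi$ and a measurable $A\subset Z$ on which $c(\xi,\cdot)$ is bounded, let $\mu_{A,\xi}=\nu|_{Z\setminus A}+\nu(A)\delta_\xi$. This belongs to $\mathcal G$. Every admissible pair satisfies $f(\zeta)\le\varphi(\zeta)$ almost everywhere, so

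$$
J_{f,\varphi}(\mu_{A,\xi})\le\int_A[f(\xi)-\varphi(\zeta)]\,\nu(d\zeta).\tag{7}
$$

*Construction.* Let $Y$ violate Definition 2, and put $c_Y=\inf_{\xi\in Y}c(\xi,\cdot)$. Choose a nonempty countable $D\subset Y$ that minimizes $\int\arctan\inf_{\xi\in D}c(\xi,\cdot)\,d\nu$; the minimum is attained by the union of a minimizing sequence. Then $e=\inf_{\xi\in D}c(\xi,\cdot)$ satisfies $e\le c(\xi,\cdot)$ almost everywhere, for each $\xi\in Y$.

The set $\{c_Y<e\}$ is not contained in a null set. So there are rationals $0<s<t$ for which $B=\{c_Y<s<e\le t\}$ has positive outer measure. Let $\hat B\subset\{s<e\le t\}$ be a measurable hull of $B$. Put $C=\{e\le t\}$, and let $e'$ equal $s$ on $\hat B$ and $e$ elsewhere. Define

$$
\rho=\int_Ce'\,d\nu,\qquad F(\mu)=\sup\Big\{\sum_{i=1}^n\alpha_i:\ n\ge1,\ \alpha_i\ge0,\ \xi_i\in Y,\ \sum_{i=1}^n\alpha_i\delta_{\xi_i}\le\mu\Big\}.
$$

Then $0<\rho<\int_Ce\,d\nu$, and $F$ is concave with values in $[0,1]$.

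*Primal value.* Let $\gamma\in\Gamma$ and $\sum_i\alpha_i\delta_{\xi_i}\le\mu_\gamma$. Multiply $\gamma$ by the density of $\alpha_i\delta_{\xi_i}$ with respect to $\mu_\gamma$. The result has first marginal $\alpha_i\delta_{\xi_i}$, so it has the form $\delta_{\xi_i}\otimes q_i\nu$. The function $q=\sum_iq_i$ satisfies $0\le q\le1$, $\int q\,d\nu=\sum_i\alpha_i$ and $\int c\,d\gamma\ge\int qe\,d\nu$. Thus

$$
\sum_i\alpha_i-\frac1t\int c\,d\gamma\le\int q\,(1-e/t)\,d\nu\le\int_C(1-e/t)\,d\nu .
$$

It follows that $v_P\le\nu(C)+t^{-1}\big(\rho-\int_Ce\,d\nu\big)<\nu(C)$.

*Dual value.* Let $(f,\varphi)$ be $\lambda$-admissible with $K=K(f,\varphi)<\infty$, and put $\kappa=\inf_Yf$. Let $A\subset C$ have positive measure, with $\varphi$ bounded below on $A$. For $\xi\in Y$, apply (7) to $A\cap\{c(\xi,\cdot)\le k\}$ and use $F(\mu_{A',\xi})\ge\nu(A')$. Letting $k\to\infty$ and then $f(\xi)\downarrow\kappa$ gives

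$$
K\ge\nu(A)+\int_A(\varphi-\kappa)\,d\nu .\tag{8}
$$

In particular $\kappa>-\infty$. Admissibility gives $\varphi\ge\kappa-\lambda c_Y$ almost everywhere. Since $\varphi$ is measurable and $\hat B$ is a hull of $B$, this implies $\varphi\ge\kappa-\lambda e'$ almost everywhere. So $\varphi$ is essentially bounded below on $C$, and (8) with $A=C$ gives $K\ge\nu(C)-\lambda\rho$. Hence $v_D\ge\nu(C)>v_P$. ∎

**Example 1 (Total variation).** Let $\nu$ be Lebesgue measure on $\Xi=Z=[0,1]$, let $c=\mathbb 1_{\{\xi\ne\zeta\}}$, and let $F(\mu)$ be the mass of the atomic part of $\mu$. For $0<\rho<1$, the proof above gives $v_P\le\rho$ and $v_D\ge1$. The space is Polish, so the interchangeability principle of [18] holds. That principle therefore does not suffice for concave objectives.

We now specialize the dual. Write $f^\lambda(\zeta)=\sup_\xi[f(\xi)-\lambda c(\xi,\zeta)]$ and $F^\sharp(f)=\sup_{\mu\in\operatorname{dom}F}\{F(\mu)-\mathbb E_\mu[f]\}$.

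**Corollary 1 (Wasserstein balls).** *In the Wasserstein setting, let $\theta>0$ and let $F$ be any concave functional with $F(\nu)>-\infty$. Then $v_P=v_D$, with dual attainment. If $\nu$ has a finite $p$-th moment, then (2) holds. There $f$ ranges over the Borel functions $\Xi\to[-\infty,\infty)$ that are not identically $-\infty$ and are bounded above by a multiple of $1+d^p(\cdot,\zeta^0)$, for a fixed $\zeta^0\in\Xi$.*

**Corollary 2 (Expectations).** *Let $Z\subset\Xi$ and $c(\zeta,\zeta)=0$. Suppose that $c$ is $\nu$-separable or that $\Xi$ is Polish. Let $\Psi:\Xi\to\mathbb R$ be measurable and $\nu$-integrable. For $F(\mu)=\mathbb E_\mu[\Psi]$ and $\rho>0$,*

$$
v_P=\min_{\lambda\ge0}\Big\{\lambda\rho+\int\Psi^\lambda\,d\nu\Big\}.
$$

This recovers (1), and its version for finite Borel costs [4, 10].

**Corollary 3 (Worst-case distribution).** *Under the hypotheses of Theorem 1, let $v_P<\infty$ and let $(\lambda,f,\varphi)$ be dual optimal. A feasible $\mu^*$ is a worst-case distribution if and only if*

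$$
F(\mu^*)-J_{f,\varphi}(\mu^*)=K(f,\varphi),\qquad J_{f,\varphi}(\mu^*)=\lambda T(\mu^*),\qquad\lambda\,(\rho-T(\mu^*))=0 .
$$

*In that case, every optimal coupling of $\mu^*$ and $\nu$ moves almost every $\zeta$ to points of $\arg\max_\xi\{f(\xi)-\lambda c(\xi,\zeta)\}$.*

*Proof.* For feasible $\mu^*\in\operatorname{dom}F$, the gap $v_P-F(\mu^*)$ is the sum of the three nonnegative terms $K-F(\mu^*)+J(\mu^*)$, $\lambda T(\mu^*)-J(\mu^*)$ and $\lambda(\rho-T(\mu^*))$. For an optimal coupling $\gamma$, the second term equals $\int(\lambda c-f+\varphi)\,d\gamma$, whose integrand is nonnegative. ∎

Thus the perturbation structure found in [10] persists, with $f$ in the role of the loss. The first condition says that $J_{f,\varphi}$ is a supergradient of $F$ at $\mu^*$, although no regularity of $F$ was assumed. We do not claim that a worst-case distribution exists; this can fail already for expectations [10].

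### 3.2. Finite-Supported Nominal Distribution

**Corollary 4 (Data-driven problems).** *In Corollary 1, let $\nu=\frac1N\sum_{i=1}^N\delta_{\hat\xi^i}$, and put $f_{\lambda,y}(\xi)=\min_i\{y_i+\lambda d^p(\xi,\hat\xi^i)\}$. Then $v_P$ is the value of a convex program in $N+1$ variables:*

$$
v_P=\min_{\lambda\ge0,\ y\in\mathbb R^N}\Big\{\lambda\theta^p+\frac1N\sum_{i=1}^Ny_i+F^\sharp(f_{\lambda,y})\Big\}.
$$

*Proof.* We have $(f_{\lambda,y})^\lambda(\hat\xi^i)\le y_i$, so each objective value is at least $v_P$ by (2). Conversely, if $v_P<\infty$ and $(\lambda,f)$ is optimal in (2), take $y_i=f^\lambda(\hat\xi^i)$. Then $f\le f_{\lambda,y}$, so $F^\sharp(f_{\lambda,y})\le F^\sharp(f)$. The program is convex because $f_{\lambda,y}(\xi)$ is concave in $(\lambda,y)$. ∎

## 4. Applications

### 4.1. Worst-Case Risk Measures

Let $\Xi$ be Polish, let $c$ be any finite measurable cost, and let $F(\mu)=R(\Psi_\#\mu)$ be as in Lemma 3(1). Under (S), Theorem 1 gives strong duality with an optimal $f$ that is $\sigma(\Psi)$-measurable. That is, $f=u\circ\Psi$ for a Borel function $u$ of one real variable. The worst-case risk thus reduces to a worst-case expected disutility.

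For spectral risk measures the conjugate term is explicit. Let $\sigma:(0,1)\to[0,\infty)$ be nondecreasing with integral $1$, possibly unbounded. Let $R(m)=\int_0^1\sigma(\tau)q_m(\tau)\,d\tau$, where $q_m$ is the quantile function of $m$. This functional is monotone and cash-additive. It is concave in $m$, because it is the Choquet integral for the concave distortion $s\mapsto\int_{1-s}^1\sigma$.

**Proposition 3 (Spectral risk).** *Let $(\Xi,d)$ be Polish, $0<p<\infty$ and $\theta>0$, and let $\nu$ have a finite $p$-th moment. Let $\Psi:\Xi\to\mathbb R$ be Borel with $R(\Psi_\#\nu)>-\infty$. Then*

$$
\sup_{W_p(\mu,\nu)\le\theta}R(\Psi_\#\mu)=\min_{\lambda\ge0,\ u}\Big\{\lambda\theta^p+\int\sup_\xi\big[u(\Psi(\xi))-\lambda d^p(\xi,\zeta)\big]\nu(d\zeta)+\int_0^1u^*(\sigma(\tau))\,d\tau\Big\},
$$

*where $u:\mathbb R\to\mathbb R$ is Borel and $u^*(s)=\sup_{t\in\Psi(\Xi)}[st-u(t)]$.*

For a fixed distribution, the corresponding infimum representation is due to Pichler [14].

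### 4.2. Side Constraints and Max-Min Problems

Let $c$ be $\nu$-separable, and let $\mathcal C\subset\mathcal G$ be any nonempty convex set, closed or not. Apply Proposition 2 to the functional that equals $\inf_{\mathcal C}T$ on $\mathcal C$ and $-\infty$ elsewhere. This gives

$$
\inf_{\mu\in\mathcal C}T(\mu)=\max_{(f,\varphi)\ 1\text{-admissible}}\ \inf_{\mu\in\mathcal C}J_{f,\varphi}(\mu).
$$

So one pair of potentials certifies the exact distance from $\nu$ to $\mathcal C$. When $\mathcal C$ is a singleton, this is Kantorovich duality with attainment.

Likewise, $F(\mu)=\inf_{x\in X}\mathbb E_\mu[\Psi(x,\xi)]$ is concave for any decision set $X$ and any losses that are measurable in $\xi$. Corollary 1 therefore gives an exact dual for the max-min problem, whether or not its value equals that of the min-max problem.

## 5. Discussions

Theorem 2 settles the role of separability. We now examine the other features of Theorem 1.

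**Concavity.** Since $J_{f,\varphi}$ is affine, the value $K(f,\varphi)$ does not change when an arbitrary $F$ is replaced by its concave hull. Under (H1) and (S), $v_D$ is therefore exactly the primal value of that hull.

**Finite costs.** Let $\Xi=\{*,0,1,2,\dots\}$, and let $\nu$ be uniform on $Z=\{0,*\}$. For integers $n\ge0$, set

$$
c(n,0)=n,\qquad c(*,0)=\infty,\qquad c(n,*)=1,\qquad c(*,*)=0 .
$$

Let $F(\mu)=\sum_nn\,\mu\{n\}$ if $\mu\{*\}=1/2$, and $F(\mu)=-\infty$ otherwise. Then $F=T$ on $\operatorname{dom}F$, and $v_P=\rho$ for all $\rho>0$. Every $\lambda$-admissible pair has $f(n)\le\varphi(*)+\lambda$. Testing with $(\delta_n+\delta_*)/2$ gives $K(f,\varphi)=\infty$, so $v_D=\infty$. Thus Theorem 1 fails for infinite costs even on a countable space.

**The order $p=\infty$.** Give $\mathbb N$ the discrete metric, let $\nu$ have full support, and let $\theta=1/2$. The $W_\infty$-ball is $\{\nu\}$, and the analogue of (2) is $\inf_f\{\mathbb E_\nu[f]+F^\sharp(f)\}$ over $f\in L^1(\nu)$. Let $F(\mu)=1$ if $\mu\{n\}/\nu\{n\}$ is unbounded, and $F(\mu)=0$ otherwise. Then $F$ is concave and $v_P=0$.

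For each $f\in L^1(\nu)$ there are $\alpha_n\to\infty$ such that $\mu'=\sum_n\alpha_n\nu\{n\}\delta_n$ is a probability measure and $f\in L^1(\mu')$. Testing with $(1-t)\nu+t\mu'$ and letting $t\downarrow0$ shows that the dual value is at least $1$.

**The pairing $J$.** Without moments, (Dual) cannot be replaced by (2). Let $\Xi=[0,\infty)$ and $p=1$, and let $\nu$ have infinite mean. Take $F(\mu_\gamma)=\int(\xi-\zeta)\,d\gamma$, which is well defined and affine by Lemma 1. Then $v_P=\theta$.

A finite objective value in (2) requires $f\in L^1(\nu)$ and $F^\sharp(f)<\infty$. Test the latter with $\mu_{A,\xi}$ for a fixed bounded set $A$ of positive measure. This forces $f(\xi)\ge\xi-\text{const}$, which contradicts $f\in L^1(\nu)$.

## 6. Conclusions

Strong duality for Wasserstein distributionally robust optimization, with dual attainment, holds for every concave objective and every finite order. Among finite costs that vanish on the diagonal, this property characterizes the $\nu$-separable ones. For expectations and concave law-invariant monetary risk measures on Polish spaces, any finite Borel cost is allowed. The duals are exact, but their computational difficulty depends on the conjugate of the objective.

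## Appendix A. Proofs for Section 2

*Proof of Lemma 1.* Let $f_n,\varphi_n$ be the truncations of $f,\varphi$ to $[-n,n]$. The positive and negative parts of $f_n(\xi)-\varphi_n(\zeta)$ increase to those of $f(\xi)-\varphi(\zeta)$. The positive parts are at most $\lambda c$, $\gamma$-almost everywhere. Hence

$$
\int(f-\varphi)\,d\gamma=\lim_n\big(\mathbb E_{\mu_\gamma}[f_n]-\mathbb E_\nu[\varphi_n]\big),
$$

which depends only on $\mu_\gamma$. Mixing couplings shows that $J_{f,\varphi}$ is affine. Minimizing $\int\lambda c\,d\gamma$ over couplings gives the bound. ∎

*Proof of Lemma 2.* The first claim is immediate. For the second, fix a rational $q$. The open sets $\{\zeta:c(\xi,\zeta)<q\}$, $\xi\in Y$, have a countable subfamily with the same union. Let $D$ contain the indices of these subfamilies for all $q$. ∎

*Proof of Lemma 3.* For (1), let $\pi_n=\lfloor2^n\Psi\rfloor$ and $F_n(\mu)=R((2^{-n}\pi_n)_\#\mu)$. Then $F_n$ is concave and $F-2^{-n}\le F_n\le F$.

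For (2), let the fibers of $\pi_n$ be Borel sets of diameter at most $1/n$. Put $F_n(\mu)=\inf\{F(\mu'):\pi_{n\#}\mu'=\pi_{n\#}\mu\}$. Each such $\mu'$ is within Prokhorov distance $1/n$ of $\mu$, so $F_n\to F$ by lower semicontinuity. If $\pi_{n\#}\mu'=tm_1+(1-t)m_2$ with $0<t<1$, then reweighting the cells writes $\mu'=t\mu_1'+(1-t)\mu_2'$ with $\pi_{n\#}\mu_i'=m_i$. Hence $F_n$ is concave. ∎

## Appendix B. Proofs for Sections 3 and 4

*Proof of Corollary 1.* The first claim follows from Lemma 2 and Theorem 1. Now let $\nu$ have a finite $p$-th moment.

For $f$ in the stated class, $f^\lambda$ is lower semicontinuous and bounded below by an integrable function. If $\int f^\lambda\,d\nu<\infty$, then $(f,f^\lambda)$ is $\lambda$-admissible after a change on a null set. The objective in (2) then equals $\lambda\rho+K(f,f^\lambda)$, which is at least $v_P$.

Conversely, suppose $v_P<\infty$ and let $(\lambda,f,\varphi)$ be dual optimal. Then $J_{f,\varphi}(\nu)>-\infty$, so $f$ is not identically $-\infty$. Admissibility at a single $\zeta$ puts $f$ in the stated class, and $\varphi\ge f^\lambda$ almost everywhere. Thus $f^+$ and $\varphi^-$ are $\nu$-integrable. Together with $J_{f,\varphi}(\nu)>-\infty$, this gives $\varphi\in L^1(\nu)$. Hence $\int f^\lambda\,d\nu+F^\sharp(f)\le K(f,\varphi)$, and $(\lambda,f)$ attains $v_P$ in (2). ∎

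*Proof of Corollary 2.* The function $\Psi^\lambda$ is $\nu$-measurable. This follows from the projection theorem if $\Xi$ is Polish. Otherwise it follows from Definition 2 applied to the sets $\{\Psi\ge u\}$, $u$ rational. Integrating $\Psi(\xi)\le\Psi^\lambda(\zeta)+\lambda c(\xi,\zeta)$ shows that $v_P\le\lambda\rho+\int\Psi^\lambda\,d\nu$ for all $\lambda\ge0$.

Suppose $v_P<\infty$. By Lemma 3 and Theorem 1, there is a dual optimal $(\lambda,f,\varphi)$. Put $\kappa=\inf(f-\Psi)$, and let $A=\{|\varphi|\le M\}$ have positive measure. Apply (7) to $A\cap\{c(\xi,\cdot)\le k\}$, let $k\to\infty$, and optimize over $\xi$. This gives

$$
K(f,\varphi)\ge\int_{Z\setminus A}\Psi\,d\nu+\int_A(\varphi-\kappa)\,d\nu .
$$

Thus $\kappa>-\infty$, and admissibility gives $\varphi-\kappa\ge\Psi^\lambda\ge\Psi$ almost everywhere. Letting $M\to\infty$ yields $K(f,\varphi)\ge\int\Psi^\lambda\,d\nu$. ∎

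*Proof of Proposition 3.* Let $F(\mu)=R(\Psi_\#\mu)$, and let $q$ be the quantile function of $\Psi_\#\mu$. For almost every $\tau$ we have $q(\tau)\in\Psi(\Xi)$, and so $\sigma(\tau)q(\tau)\le u(q(\tau))+u^*(\sigma(\tau))$. If $(\lambda,u)$ has a finite objective value, then $u\circ\Psi$ belongs to the class in Corollary 1, and $F^\sharp(u\circ\Psi)\le\int_0^1u^*(\sigma)\,d\tau$. By (2), every objective value is at least $v_P$.

Suppose $v_P<\infty$. By Theorem 1 under (H2) and the proof of Corollary 1, formula (2) has a minimizer with $f=u\circ\Psi$. Testing $F^\sharp(f)<\infty$ with Dirac measures shows that $u$ is finite on $\Psi(\Xi)$. Set $u=0$ wherever it is infinite.

Choose $t_i\in\Psi(\Xi)$ such that the points $(t_i,u(t_i))$ are dense in the graph of $u$ over $\Psi(\Xi)$. The largest maximizer of $\sigma(\tau)t-u(t)$ over $t\in\{t_1,\dots,t_n\}$ is nondecreasing in $\tau$. So it agrees almost everywhere with the quantile function of $\Psi_\#\mu$ for some finitely supported $\mu$. Therefore

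$$
F^\sharp(f)\ge\int_0^1\max_{i\le n}\,[\sigma(\tau)t_i-u(t_i)]\,d\tau .
$$

By monotone convergence, the right side tends to $\int_0^1u^*(\sigma)\,d\tau$. Hence $(\lambda,u)$ attains $v_P$. ∎
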